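\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Sh}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{c_{\mathrm L}}
\newcommand{\cR}{c_{\mathrm R}}
\newcommand{\hb}{\hat b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Real}{Re}

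\begin{document}
\title{\bf Whitened Message Passing: Joint Blind Deconvolution\\ and Demixing at the Information-Theoretic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver observes $L$ samples of a sum of $s$ convolutions, each between an unknown channel with $K$ taps and an encoded unknown message of length $N$. There are $s(K+N-1)$ degrees of freedom. Published guarantees for efficient algorithms exceed this number by logarithmic factors and an incoherence factor, and those for gradient methods by a further factor of $s$. We prove that for Gaussian encoding matrices and every $\eps>0$, an efficient algorithm achieves exact recovery from $L=(1+\eps)s(K+N)$ samples. The leading constant $1$ is optimal. The channels are deterministic and satisfy mild conditions on their gains, and $s$ must exceed a constant. The algorithm is stable under noise. It also finds the active users among $S$ candidates at no extra cost, as long as $K+N$ exceeds a constant multiple of $\log S$. It consists of a bounded number of message passing rounds that whiten the interference, one spectral step, and projected subgradient descent.
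\end{abstract}

\section{Introduction}

Suppose that several users transmit simultaneously to one antenna. User $i$ encodes a message $\bar x_i\in\CC^N$ by a known matrix $C_i\in\CC^{L\times N}$. The signal passes through an unknown channel $h_i$ with $K$ taps, and the receiver records
\begin{equation}\label{eq:model0}
\sum_i h_i * (C_i\bar x_i)+\text{noise},
\end{equation}
where $*$ is circular convolution of length $L$. Recovering all messages and channels from this one vector is the problem of joint blind deconvolution and demixing. Ling and Strohmer \cite{LS17,LS19} proposed it as a model for the Internet-of-Things. There, most devices are silent most of the time, and one would like to do without pilot signals and scheduling.

The basic question is how many samples this costs. With $s$ active users, no method can succeed when $L<s(K+N-1)$. A scheduler who knows the active users can give each of them $K$ pilot frequencies and $N$ data frequencies, which uses $s(K+N)$ samples. A blind and uncoordinated scheme therefore matches this elementary baseline only if it works with leading constant one. We prove that it does.

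\subsection{State of the art and contributions of this paper}

For one user, recovery guarantees were proved for a convex program by Ahmed, Recht and Romberg \cite{ARR14}, and for gradient descent in \cite{LLSW19}. The convex analysis was extended to $s$ users in \cite{LS17}, with a sample size quadratic in $s$. The best published bound we know of is due to Jung, Krahmer and St\"oger \cite{JKS18}. They show that nuclear norm minimization succeeds when $L$ is of order $s(K+\mu_h^2N)$ times a power of $\log L$. Here $\mu_h$ is the largest ratio of the peak gain of a channel to its root mean square gain.

Among nonconvex methods, the regularized gradient descent of \cite{LS19} needs
\[
L\gtrsim s^2\kappa^4\mu_h^2\max\{K,N\}\log^2L,
\]
where $\kappa$ is the ratio of the largest to the smallest user amplitude. Dong and Shi \cite{DS18} removed the regularizer, and Hameed and Ahmed \cite{HA26} treated modulated inputs. Both bounds remain quadratic in $s$. Sporadic activity has been analysed for a related sparse model in \cite{FRW22}. Even the simulations stay away from the counting bound: the reported transitions are near $\frac32s(K+N)$ in \cite{LS19} and near $3s(K+N)$ in \cite{SW19}.

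Our main result, Theorem~\ref{thm:main}, gives exact and stable recovery in the Gaussian model of \cite{LS19} as soon as
\[
s(K+N)\le(1-\eps)L .
\]
The ratio $K/N$ is arbitrary, and the active set need not be known. The disparity between users determines how large the problem must be, but it does not move the threshold.

We use several known ideas. The first stage is a form of approximate message passing \cite{DMM09}, with one variance for each block of rows as in \cite{DJM13}. It applies the optimal singular value shrinker of \cite{SN13,GD17} after whitening, as in \cite{LR21}. Romanov and Gavish \cite{RG18} observed numerically that message passing with this shrinker nearly attains the counting bound for measurement matrices with i.i.d.\ entries; see also the replica analysis in \cite{SSZ16}. We use Gaussian conditioning \cite{Bol14,BM11} in a form close to that of \cite{LW22}. The last stage follows the $\ell_1$ approach to bilinear problems of \cite{CDDD21}.

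These results do not cover \eqref{eq:model0}, whose measurement matrices have rank one and a deterministic Fourier factor. Three further ingredients are needed.
\begin{enumerate}
\item Channels are nearly constant on short blocks of frequencies. A change of measure lets us treat them as exactly constant, and Gaussian conditioning then applies block by block.
\item We prove a state evolution for the whole interference spectrum, with exponentially small failure probability. It requires no incoherence of the iterates.
\item We show that the geometric mean of this spectrum contracts when $s(K+N)\le(1-\eps)L$, even if the users have different powers and spectral shapes.
\end{enumerate}

\subsection{Notation}

We write $\|\cdot\|$ for Euclidean and operator norms and $\|\cdot\|_F$ for the Frobenius norm. For $z\in\CC^L$ let $|z|_r=(L^{-1}\sum_l|z_l|^r)^{1/r}$. For a tuple $u=(u_i)$ let $\|u\|^2=\sum_i\|u_i\|^2$. We put $t_+=\max\{t,0\}$. A \emph{standard Gaussian} vector or matrix has i.i.d.\ $\CN(0,1)$ entries.

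Throughout, $\eps\in(0,1)$ and $\kappa\ge1$ are fixed, and
\[
\gamma=\eps/10,\qquad \Lambda=\kappa^2/\gamma .
\]
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $\eps$ and $\kappa$.

\section{Preliminaries}

There are $S$ users, of whom an unknown set $\I$ is active. The receiver knows a number $s$ with $|\I|\le s\le S$. Let the $C_i$ be independent Gaussian matrices. After a Fourier transform and a rescaling, \eqref{eq:model0} becomes
\begin{equation}\label{eq:model}
y_l=\sum_{i\in\I}b_l^*h_i\,x_i^*a_{il}+e_l,\qquad 1\le l\le L .
\end{equation}
Here $b_l=(e^{2\pi\mathrm i lk/L})_{k=0}^{K-1}$, so that $L^{-1}\sum_lb_lb_l^*=I_K$. The known vectors $a_{il}\in\CC^N$ are independent standard Gaussians. The $h_i$, the $x_i$ and the noise $e$ are deterministic. When all users are active, this is the model of \cite{LS19}.

Only the products $X_i=h_ix_i^*$ can be identified, so we normalize $\|x_i\|=1$. For an inactive user we set $h_i=0$ and let $x_i$ be any unit vector. With $X=[X_1,\dots,X_S]\in\CC^{K\times SN}$ and $a_l=(a_{il})_{i\le S}\in\CC^{SN}$, we have $y_l=b_l^*Xa_l+e_l$.

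Let $f_i=(f_{il})_l=(b_l^*h_i)_l$ be the frequency response of channel $i$. We make three assumptions.
\begin{itemize}
\item[(A1)] {\bf Bounded total spectrum:} $\sum_{i}|f_{il}|^2\le\kappa^2s$ for every $l$.
\item[(A2)] {\bf Bounded fourth moments:} $|f_i|_4\le\kappa$ for every $i$.
\item[(A3)] {\bf Few deep fades:} for every $i\in\I$, at most $\gamma L$ frequencies have $|f_{il}|<1$.
\end{itemize}
The level $1$ in (A3) only fixes the unit of gain. Active users satisfy $0.9\le\|h_i\|\le\kappa$. Our conditions on the dimensions and the noise are
\begin{equation}\label{eq:size}
s(K+N)\le(1-\eps)L,\qquad s\ge C_0,\qquad L\ge C_0\,s\log S,\qquad |e|_2\le\sqrt s/C_0 ,
\end{equation}
where $C_0=C_0(\eps,\kappa)$ is sufficiently large.

\begin{remark}
Assumptions (A1)--(A3) allow $\mu_h$ to be unbounded. They hold for Rayleigh fading, that is, for independent $h_i\sim\CN(0,P_iI_K/K)$ with $4/\gamma\le P_i\le\kappa^2/9$, outside an event of probability $Le^{-s}+se^{-\sqrt K}+se^{-cK}$. Each follows from Gaussian concentration. For (A2) use $|f_i|_4\le K^{1/4}\|h_i\|$. For (A3), bound the indicator of $[0,1]$ by a Lipschitz function that vanishes beyond $\sqrt2$.

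Some condition on fades is needed for stability at this sample size, since a frequency at which all channels vanish says nothing about the messages.
\end{remark}

\subsection{The information-theoretic limit}

The following standard count shows that the first condition in \eqref{eq:size} cannot be improved.

\begin{proposition}\label{prop:lower}
Suppose that $s$ users are active and $L<s(K+N-1)$. For any choice of the $a_{il}$, every neighborhood of $(X_i)_{i\in\I}$ contains another tuple of rank-one matrices with the same noiseless measurements.
\end{proposition}

\begin{proof}
Tuples of rank-one matrices form a complex manifold of dimension $s(K+N-1)$, on which the $L$ measurements are holomorphic. Their common level set has dimension at least $s(K+N-1)-L>0$ at each of its points.
\end{proof}

\subsection{Padding and frequency blocks}

The receiver first increases $K$ and $N$ to $\lceil\gamma L/s\rceil$ if they are smaller. This appends zeros to $h_i$ and $x_i$ and fresh Gaussian entries to $a_{il}$, and it leaves $y$ unchanged. Deleting the added coordinates at the end does not increase any estimation error. From now on we may thus assume
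\begin{equation}\label{eq:pad}
K,N\ge\gamma L/s,\qquad s(K+N)\le(1-7\gamma)L .
\end{equation}

Let $m_0=\lceil\sqrt s\,\rceil$, $n=\lfloor L/m_0\rfloor$ and $m=\lfloor(1-\gamma)m_0\rfloor$. For $1\le j\le n$, block $j$ consists of the frequencies $(j-1)m_0<l\le jm_0$, and its representative is $\hb_j=b_{jm_0}$. We write $\av_j$ for the average over $j$.

Let $A_{[j]}\in\CC^{m\times SN}$ have rows $a_l^*$, and let $y_{[j]}\in\CC^m$ have entries $\bar y_l$, where $l$ runs through the first $m$ frequencies of block $j$. The remaining frequencies of the blocks form a reserve $\R$, with $|\R|\ge\gamma L/2$. Put
\begin{equation}\label{eq:ab}
p=\frac{nm}s,\qquad\alpha=\frac Kp,\qquad\beta=\frac Np .
\qquad\text{Then}\quad \alpha,\beta\ge\gamma,\quad \alpha+\beta\le1-6\gamma .
\end{equation}
The last inequality holds for large $C_0$ because $nm/L\to1-\gamma$.

\begin{lemma}\label{lem:block}
For every matrix $Z$ with $K$ rows,
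\[
\frac1L\sum_j\sum_{l\in\text{block }j}\|Z^*(b_l-\hb_j)\|^2\le\frac Cs\|Z\|_F^2 .
\]
Both $M:=\av_j\hb_j\hb_j^*$ and $|\R|^{-1}\sum_{l\in\R}b_lb_l^*$ are within $Cs^{-1/2}$ of $I_K$ in operator norm.
\end{lemma}

\begin{proof}
By telescoping, Cauchy--Schwarz and Parseval's identity, the left side is at most
\[
\frac{m_0^2}L\sum_l\|Z^*(b_{l+1}-b_l)\|^2\le\Big(\frac{2\pi m_0K}L\Big)^2\|Z\|_F^2 ,
\]
and $K\le L/s$. Now let $z$ be a unit vector. The frequencies outside the blocks contribute at most $m_0K/L$ to $L^{-1}\sum_l|b_l^*z|^2=1$. The triangle inequality therefore gives $z^*Mz=1+O(s^{-1/2})$. The same argument applies to $\R$, which has equally many points in each block.
\end{proof}

\subsection{Rank-one shrinkage}

Let $\sigma_+=\sqrt\alpha+\sqrt\beta$. For $d^4>\alpha\beta$ define positive numbers $\sigma(d),\cL(d),\cR(d)$ by
\begin{equation}\label{eq:spike}
\sigma^2=\frac{(d^2+\alpha)(d^2+\beta)}{d^2},\qquad
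\cL^2=\frac{d^4-\alpha\beta}{d^2(d^2+\alpha)},\qquad
\cR^2=\frac{d^4-\alpha\beta}{d^2(d^2+\beta)} .
\end{equation}
For $d^4\le\alpha\beta$ set $\cL=\cR=0$. The function $\sigma$ increases from $\sigma_+$ to infinity.

Let $Y\in\CC^{K\times N}$ have leading singular vectors $u,v$. If $\|Y\|>\sigma_+$, solve $\sigma(d)=\|Y\|$ and put
\begin{equation}\label{eq:shrink}
\Sh(Y)=d\,\cL\cR\,uv^*,\qquad \Omega(Y)=\beta\cR^2\,uu^*+\alpha\cL^2\,I_K/K .
\end{equation}
Otherwise put $\Sh(Y)=0$ and $\Omega(Y)=0$. The map $\Sh$ is the optimal shrinker, and $\Omega$ will supply the Onsager correction. The error of $\Sh$ is described by the continuous functions
\[
\lambda_1(d)=1-2\cL^2\cR^2+\cL^4\cR^2,\qquad\lambda_2(d)=\alpha\cL^4 .
\]

\begin{lemma}\label{lem:algebra}
For $d^4>\alpha\beta$,
\begin{equation}\label{eq:ident}
d\,\cL\cR\,\sigma=(d^2+\beta)\cR^2,\qquad d^2\cR^2(1-\cL^2)=\alpha\cL^2 .
\end{equation}
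For all $d\ge0$ we have $0\le\lambda_1\le1$, $0\le\lambda_2\le\alpha$ and
\begin{equation}\label{eq:risk}
d^2\lambda_1(d)+\lambda_2(d)\le\alpha+\beta .
\end{equation}
\end{lemma}

\begin{proof}
The identities follow by substitution, and $\lambda_1=(1-\cR^2)+\cR^2(1-\cL^2)^2$. If $d^4\le\alpha\beta$, the left side of \eqref{eq:risk} is $d^2\le\sqrt{\alpha\beta}$. Otherwise, by \eqref{eq:ident}, it equals
\[
d^2(1-\cL^2\cR^2)=\frac{(\alpha+\beta)d^6+3\alpha\beta d^4-\alpha^2\beta^2}{d^6+(\alpha+\beta)d^4+\alpha\beta d^2}.
\]
This is at most $\alpha+\beta$ because $3\alpha\beta\le(\alpha+\beta)^2$.
\end{proof}

Inequality \eqref{eq:risk} is the source of the constant one. At every signal strength, the denoising error is at most the number of parameters, $K+N$, times the noise variance $1/p$.

\subsection{Objective function and basin of attraction}

For tuples $u=(u_i)$ and $v=(v_i)$ indexed by the active set, define
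\[
\B(u,v)_l=\sum_ib_l^*u_i\,v_i^*a_{il},\qquad F(u,v)=|\B(u,v)-y|_1 .
\]
Let $\mathsf s_l$ be the complex sign of $\B(u,v)_l-y_l$, taken to be $0$ at $0$. We use the subgradient $\nabla F$ with components
\[
\nabla_{u_i}F=\frac1L\sum_l\mathsf s_l\,b_la_{il}^*v_i,\qquad
\nabla_{v_i}F=\frac1L\sum_l\bar{\mathsf s}_l\,a_{il}b_l^*u_i .
\]
Given an initial guess $(u^{(0)},v^{(0)})$ with $\|v_i^{(0)}\|=1$ and a small $\delta>0$, define the convex set
\[
\N=\Big\{(u,v):\ \|u_i-u_i^{(0)}\|\le\sqrt\delta,\ \ \|v_i-v_i^{(0)}\|\le\sqrt\delta,\ \ v_i^{(0)*}v_i=1\ \text{ for all }i\Big\}.
\]
It is a product of balls in affine spaces, so the projection $\mathcal P_\N$ onto it is explicit. The matching normalization of the ground truth is
\[
\vartheta_i=x_i^*v_i^{(0)},\qquad h_i'=\vartheta_ih_i,\qquad x_i'=x_i/\bar\vartheta_i .
\]
It satisfies $h_i'x_i'^*=X_i$ and $v_i^{(0)*}x_i'=1$.

\section{Algorithm and Theory}

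\subsection{Three-step algorithm}

Algorithm~\ref{alg:amp} estimates the interference level $\tau_j$ in each block, whitens accordingly, and denoises each user separately. A small random dither keeps the levels away from zero. The result is accurate on average over the users.

Algorithm~\ref{alg:spec} uses the reserved frequencies to make the estimate accurate for every user, which also reveals $\I$. In it, $\clip$ is the projection of $\CC$ onto the disc of radius $\delta\sqrt s$. Algorithm~\ref{alg:sub} then converges to the solution.

\begin{algorithm}[ht]
\caption{Whitened message passing}\label{alg:amp}
\begin{algorithmic}[1]
\State Draw independent standard Gaussians $\zeta_j,\zeta_j'\in\CC^m$. Let $\zeta_j^t=\gamma^{T/2}\zeta_j+(\gamma^t-\gamma^T)^{1/2}\zeta_j'$.
\State Set $X^{(0)}=0$ and $\omega_j^{-1}=0$.
\For{$t=0,\dots,T$}
\State $z_j^t=(ms)^{-1/2}\big(y_{[j]}-A_{[j]}X^{(t)*}\hb_j\big)+m^{-1/2}\zeta_j^t+\omega_j^{t-1}w_j^{t-1}$ for all $j$.
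\State $w_j^t=z_j^t/\|z_j^t\|$, and $\tau_j=\tau_{j,t}$ is the point of $[\gamma^{t/2},\sqrt\Lambda\,]$ nearest to $\|z_j^t\|$.
\State $H=\av_j\tau_j^{-2}\hb_j\hb_j^*$ and $q_j=n^{-1/2}\tau_j^{-1}H^{-1/2}\hb_j$.
\State $Y=[Y_1,\dots,Y_S]=H^{1/2}X^{(t)}+p^{-1/2}\sum_jq_j\,w_j^{t*}A_{[j]}$.
\State Let $\K$ consist of the $s$ users with the largest $\|Y_i\|$.
\State $X_i^{(t+1)}=H^{-1/2}\Sh(Y_i)$ for $i\in\K$, and $X_i^{(t+1)}=0$ otherwise.
\State $\omega_j^t=\frac ns\,\tau_j\sum_{i\in\K}q_j^*\Omega(Y_i)q_j$.
\EndFor
\State Output $X^{(T)}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Activity detection and spectral initialization}\label{alg:spec}
\begin{algorithmic}[1]
\For{$i=1,\dots,S$}
\State $r_{il}=y_l-\sum_{k\ne i}b_l^*X_k^{(T)}a_{kl}$ for $l\in\R$, and $\hat Y_i=|\R|^{-1}\sum_{l\in\R}\clip(r_{il})\,b_la_{il}^*$.
\State Let $v_i^{(0)}$ be a leading right singular vector of $\hat Y_i$, and $u_i^{(0)}=\hat Y_iv_i^{(0)}$.
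\EndFor
\State Output $\hat\I=\{i:\|\hat Y_i\|>1/2\}$ and $(u_i^{(0)},v_i^{(0)})_{i\in\hat\I}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Projected subgradient descent on $\hat\I$, with tolerance $\nu\ge0$}\label{alg:sub}
\begin{algorithmic}[1]
\State Set $\eta_0=\frac12(24\kappa)^{-2}$ and $(u,v)=(u^{(0)},v^{(0)})$.
\While{$F(u,v)>5\nu$}
\State $(u,v)\gets\mathcal P_\N\big((u,v)-\eta_0F(u,v)\nabla F(u,v)\big)$.
\EndWhile
\end{algorithmic}
\end{algorithm}

Superscripts on $z,w,\zeta,\omega$ are time indices. The direction of a zero vector is taken to be a fixed unit vector. Note that $\sum_jq_jq_j^*=I_K$.

\subsection{Main results}

\begin{theorem}\label{thm:init}
For every sufficiently small $\delta>0$ there are $T\le C\log(2/\delta)$ and $C_0=C_0(\eps,\kappa,\delta)$ with the following property. Under (A1)--(A3) and \eqref{eq:size}, Algorithms~\ref{alg:amp} and~\ref{alg:spec} give
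\[
\hat\I=\I\qquad\text{and}\qquad(h',x')\in\N
\]
with probability at least $1-e^{-L/(2s)}$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ and $\kappa\ge1$ there are constants $\delta$, $T$ and $C_0$ with the following property. Assume (A1)--(A3) and \eqref{eq:size}, and run the three algorithms with $\nu\ge|e|_2$. Let $(u^{(k)},v^{(k)})$ be the iterates of Algorithm~\ref{alg:sub}. With probability at least $1-2e^{-L/(2s)}$ we have $\hat\I=\I$, and the following hold.
\begin{enumerate}
\item[(i)] {\bf Exact recovery.} If $e=0$ and $\nu=0$, then $u_i^{(k)}v_i^{(k)*}$ converges linearly to $h_ix_i^*$ for all $i\in\I$.
\item[(ii)] {\bf Stability.} If $\nu>0$, Algorithm~\ref{alg:sub} stops after at most $Cs/\nu^2$ steps. Its output $(u,v)$ satisfies $\sum_{i\in\I}\|v_i-x_i'\|^2\le C\nu^2$.
\item[(iii)] {\bf Rate and channel error.} If also $s\ge C_0\log^3L$, then outside a further event of probability $e^{-cs}$ every iterate satisfies
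\[
\sum_{i\in\I}\big\|u_i^{(k)}v_i^{(k)*}-h_ix_i^*\big\|_F^2\le Cs\,(1-c/L)^k .
\]
Moreover, let $\nu>0$ and $\mu\ge\max_{i,l}|f_{il}|$, and let $\hat u$ minimize $|y-\B(\hat u,v)|_2$ subject to $\max_{i,l}|b_l^*\hat u_i|\le\mu$. Then $\sum_{i\in\I}\|\hat u_iv_i^*-h_ix_i^*\|_F^2\le C\mu^2\nu^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider the regime $s\to\infty$ and $(K+N)/\log S\to\infty$, with $s$ active users. By Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, efficient recovery and identifiability have the same threshold, namely $L/(s(K+N))=1$.
\end{remark}

\begin{remark}
Algorithms~\ref{alg:amp} and~\ref{alg:spec} use a bounded number of rounds. Each round consists of matrix products, at most one $K\times K$ square root, and $S$ singular value decompositions of size $K\times N$. A step of Algorithm~\ref{alg:sub} costs $O(sL(N+\log L))$ operations. By (ii), a bounded number of steps gives any fixed mean square message error above the noise level.
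\end{remark}

\begin{remark}
The constant $C_0$ comes from a compactness argument and is not explicit. The theorem does not settle the threshold for a small number of users, or for structured encoders such as randomized Hadamard matrices.
\end{remark}

\section{Convergence analysis}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:init} and three properties of $\B$. All tuples are indexed by $\I$.

\subsection{Three key conditions}

\begin{condition}[Boundedness]\label{c1}
For all $u$ and $v$,
\[
|\B(u,v)|_1\le8\Big(\sum_i\|u_i\|^2\|v_i\|^2\Big)^{1/2},\qquad
|\B(u,v)|_2\le8\max_{i,l}|b_l^*u_i|\;\|v\| .
\]
\end{condition}

\begin{condition}[Separation of the messages]\label{c2}
For a constant $c_0=c_0(\eps,\kappa)>0$, all $u$, and all $v$ with $v_i\perp x_i$,
\[
|\B(u,x)+\B(h,v)|_1\ge c_0\|v\| .
\]
\end{condition}

\begin{condition}[Separation of the channels]\label{c3}
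There is $\varsigma\in(0,1]$ such that $|\B(u,x)|_2\ge\varsigma\|u\|$ for all $u$.
\end{condition}

Section~\ref{s:cond} shows that the first two conditions hold with probability at least $1-2e^{-L}$, and the third almost surely. If $s\ge C_0\log^3L$, one can take $\varsigma=\gamma$ with probability at least $1-e^{-cs}$.

\begin{lemma}[Local regularity]\label{lem:reg}
Assume the three conditions, $\sqrt\delta\le\min\{1/2,c_0/160\}$, and $(h',x')\in\N$. For $(u,v)\in\N$ put $\Delta h=u-h'$, $\Delta x=v-x'$ and $r=\B(u,v)-\B(h,x)$. Then
\begin{equation}\label{eq:sharp}
\|\Delta x\|\le C|r|_1,\qquad\|\Delta h\|\le C\varsigma^{-1}\sqrt L\,|r|_1,\qquad\|\nabla F(u,v)\|\le24\kappa .
\end{equation}
If $F(u,v)\ge5|e|_1$, then $\Real\langle\nabla F(u,v),(\Delta h,\Delta x)\rangle\ge F(u,v)/2$.
\end{lemma}

\begin{proof}
Expand
\[
r=\B(\Delta h,x')+\B(h',\Delta x)+\B(\Delta h,\Delta x).
\]
Let $\Delta x_i^\perp$ be the component of $\Delta x_i$ orthogonal to $x_i$. Since $\Delta x_i\perp v_i^{(0)}$, we have $\|\Delta x_i^\perp\|\ge|\vartheta_i|\|\Delta x_i\|$. Also $|\vartheta_i|^{-2}=\|x_i'\|^2\le1+\delta\le2$.

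The first two terms of $r$ add up to $\B(\tilde u,x)+\B(h,\tilde v)$ for some $\tilde u$, with $\tilde v_i=\bar\vartheta_i\Delta x_i^\perp$. By Condition~\ref{c2}, this sum has $|\cdot|_1$-norm at least $c_0\|\Delta x\|/2$. By Condition~\ref{c1}, the third term has norm at most $16\sqrt\delta\|\Delta x\|\le c_0\|\Delta x\|/10$. Hence
\begin{equation}\label{eq:quarter}
|r|_1\ge\tfrac25c_0\|\Delta x\|\ge4|\B(\Delta h,\Delta x)|_1 .
\end{equation}

On $\N$ we have $\|u_i\|\le2\kappa$ and $\|v_i\|\le2$. Using $|\vartheta_i|\le1$ and $|\cdot|_2\le\sqrt L\,|\cdot|_1$, we get
\[
\varsigma\|\Delta h\|\le\sqrt L\,|\B(\Delta h,x')|_1=\sqrt L\,|r-\B(u,\Delta x)|_1\le C\sqrt L\,|r|_1 .
\]
For every direction $(\dot u,\dot v)$,
\[
\Real\langle\nabla F,(\dot u,\dot v)\rangle=\Real\frac1L\sum_l\bar{\mathsf s}_l\big(\B(\dot u,v)+\B(u,\dot v)\big)_l ,
\]
so Condition~\ref{c1} gives $\|\nabla F\|\le24\kappa$. In the direction $(\Delta h,\Delta x)$ the bracket equals $(r-e)+e+\B(\Delta h,\Delta x)$, and $F=|r-e|_1$. By \eqref{eq:quarter}, the expression is then at least $F-|e|_1-(F+|e|_1)/4\ge F/2$.
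\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\delta$ small enough for Lemma~\ref{lem:reg} and Theorem~\ref{thm:init}. Then choose $T$ and $C_0$ by that theorem, and enlarge $C_0$ if necessary. We work on the event where its conclusion and the three conditions hold.

Let $\Delta_k$ be the distance from $(u^{(k)},v^{(k)})$ to $(h',x')$, and let $F_k$ be the objective value. Then $\Delta_0^2\le2\delta s$. Projection onto $\N$ does not increase the distance to $(h',x')$. So whenever $F_k>5\nu$, Lemma~\ref{lem:reg} gives
\[
\Delta_{k+1}^2\le\Delta_k^2-\eta_0F_k^2+\eta_0^2(24\kappa)^2F_k^2=\Delta_k^2-\tfrac12\eta_0F_k^2 .
\]
If $\nu>0$, there are therefore at most $Cs/\nu^2$ steps. At termination $|r|_1\le6\nu$, and (ii) follows from \eqref{eq:sharp}.

While $F_k>5\nu$ we have $|r|_1\le\frac65F_k$. Thus \eqref{eq:sharp} yields $\Delta_{k+1}^2\le(1-c\varsigma^2/L)\Delta_k^2$. If $\nu=0$ and the algorithm stops, then $\Delta_k=0$ by \eqref{eq:sharp}. Since the factors are bounded on $\N$, this proves (i) and the rate in (iii).

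Finally, $h'$ is feasible in the problem defining $\hat u$. By Condition~\ref{c1},
\[
|y-\B(\hat u,v)|_2\le|y-\B(h',v)|_2\le\nu+8\mu\|v-x'\| .
\]
Therefore
\[
\varsigma\|\hat u-h'\|\le|\B(\hat u-h',x')|_2\le2\nu+16\mu\|v-x'\|\le C\mu\nu ,
\]
which together with (ii) completes the proof of (iii).\qed

\section{Proof of the three conditions}\label{s:cond}

\subsection{Boundedness}

By rescaling each pair $(u_i,v_i)$, it suffices to prove the first bound for $\max_i\|u_i\|\le1$ and $\|v\|\le1$. For the second bound assume $\max_{i,l}|b_l^*u_i|\le1$ and $\|v\|\le1$.

For fixed $(u,v)$, the entries of $\B(u,v)$ are independent centered Gaussians. Their variances have average at most $1$ in the first case and maximum at most $1$ in the second. In each case the relevant norm has mean at most $1$ and is an $L^{-1/2}$-Lipschitz function of a standard Gaussian vector. It exceeds $4$ with probability at most $e^{-9L}$.

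Take $1/4$-nets of the two unit balls, each in its own norm. There are at most $9^{2s(K+N)}\le9^{2L}$ pairs of net points. By sesquilinearity, the supremum is at most twice the maximum over these pairs. So Condition~\ref{c1} fails with probability at most $2\cdot9^{2L}e^{-9L}\le e^{-L}$.\qed

\subsection{Separation of the messages}

Condition on all $x_i^*a_{il}$. This fixes the range $\mathcal E$ of $\B(\cdot,x)$, which has dimension at most $sK$. Fix $v$ with $\|v\|=1$ and $v_i\perp x_i$. The entries of $\B(h,v)$ remain independent centered Gaussians, with variances
\[
\sum_i|f_{il}|^2\|v_i\|^2\ge1-\sum_i\|v_i\|^2\,\mathbf 1\{|f_{il}|<1\}.
\]
By (A3), the last sum has average at most $\gamma$ over $l$. So at least $(1-2\gamma)L$ entries have variance at least $1/2$, and hence density at most $2/\pi$. Note that $\int_\CC e^{-|w|/\eta}\,dw=2\pi\eta^2$. For fixed $z\in\CC^L$ and $\eta\le1/2$, it follows that
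\begin{equation}\label{eq:smallball}
\PP\big(|z+\B(h,v)|_1\le\eta\big)\le e^L\,\E\, e^{-L|z+\B(h,v)|_1/\eta}\le e^L(4\eta^2)^{(1-2\gamma)L}.
\end{equation}

Take an $\eta/3$-net of $\{z\in\mathcal E:|z|_1\le9\kappa\}$ in the norm $|\cdot|_1$, and an $\eta/(24\kappa)$-net of the admissible unit vectors $v$. There are at most $(C/\eta)^{2s(K+N)}$ pairs. By \eqref{eq:pad}, the probability that some pair satisfies the event in \eqref{eq:smallball} is at most $(C\eta^{10\gamma})^L$. We fix $\eta$ so that this is at most $e^{-L}$.

Now suppose that Condition~\ref{c1} holds and that $|\B(u,x)+\B(h,v)|_1\le\eta/3$ for some $u$ and some admissible unit $v$. Then $|\B(u,x)|_1\le9\kappa$, and the nearest net points form such a pair. Thus Condition~\ref{c2} holds with $c_0=\eta/3$.\qed

\subsection{Separation of the channels}

Let $G$ be the matrix of $u\mapsto L^{-1/2}\B(u,x)$. It is linear in the independent standard Gaussians $g_{il}=x_i^*a_{il}$.

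Assign disjoint sets of $K$ frequencies to the active users, and let $g_{il}$ be the indicators of these sets. For this choice $G$ has full column rank, by the Vandermonde determinant. So some maximal minor is a nonzero polynomial in the $g_{il}$, and $G$ is injective almost surely.

Next, $\E G^*G=I$ and $\E GG^*=(|\I|K/L)I\preceq(1-7\gamma)I$. The coefficient matrices of the $g_{il}$ are mutually orthogonal and have squared Frobenius norm $K/L\le1/s$. Theorem~\ref{thm:bbvh} with $t=c\sqrt s$ gives
\[
\sigma_{\min}(G)\ge1-\sqrt{1-7\gamma}-Cs^{-1/4}\log^{3/4}L-\gamma\ge\gamma
\]
with probability at least $1-e^{-c^2s}$, provided that $s\ge C_0\log^3L$.\qed

\section{Message passing and spectral initialization}

The main step towards Theorem~\ref{thm:init} is the following.

\begin{proposition}\label{prop:amp}
For every $\delta\in(0,1)$ there are $T\le C\log(2/\delta)$ and constants $C_0,c_1>0$, depending on $\eps,\kappa,\delta$, such that (A1)--(A3) and \eqref{eq:size} imply
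\[
\PP\big(\|X^{(T)}-X\|_F^2>\delta^6s\big)\le e^{-c_1L}.
\]
\end{proposition}

Fix $T$; its value is chosen in Section~\ref{s:decay}. Consider an arbitrary sequence of instances that satisfy the assumptions with $C_0\to\infty$. Along it,
\begin{equation}\label{eq:limit}
s,m,p\to\infty,\qquad n\log s+s\log S=o(L),\qquad|e|_2^2=o(s).
\end{equation}
It suffices to prove the bound eventually along every such sequence, with $c_1$ depending on the sequence. Indeed, if the proposition failed for this $T$, counterexamples with $C_0=1/c_1=1,2,3,\dots$ would form a sequence violating that statement.

We call a random variable $U$ \emph{negligible} if for every $\eta>0$ there is $c>0$ such that eventually $\PP(|U|>\eta)\le e^{-cL}$. In Sections~\ref{s:lemmata} and~\ref{s:se}, constants may depend on $T$. Note that $M/\Lambda\preceq H\preceq\gamma^{-T}M$, so $H$ and $H^{-1}$ are bounded.

\subsection{Key lemmata}\label{s:lemmata}

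We begin with one user. Fix $h\in\CC^K$ with $d=\|h\|\le C$, a unit vector $x\in\CC^N$, and $K\times K$ matrices $\Gamma,\Gamma'$ of norm at most $1$. For $V,V'\in\CC^{K\times N}$ put $Y=hx^*+V$ and $D=hx^*-\Sh(Y)$, and define
\begin{equation}\label{eq:dev}
\begin{split}
\dev(V,V')={}&(\|V\|-\sigma_+)_+^2+(\|V'\|-3)_+^2+\big|\Tr(D^*V')+\Tr(\Gamma\Omega(Y))\big|\\
&+\big|\Tr(D^*\Gamma'D)-\lambda_1(d)\,h^*\Gamma'h-\lambda_2(d)\Tr\Gamma'/K\big| .
\end{split}
\end{equation}

\begin{lemma}[One user]\label{lem:one}
Let $\sqrt p\,W$ be a standard Gaussian $K\times N$ matrix. Let $W'=\Gamma W+W''$, where $W''$ is independent of $W$ and has i.i.d.\ columns $\CN(0,\Sigma)$ with $\Sigma\preceq I/p$. For every $\eta>0$ there is $C_\eta$ such that the following holds for all large $p$, uniformly in the parameters. With probability at least $1/2$,
\begin{equation}\label{eq:one}
\dev(W+P,W'+P')\le\eta+C_\eta(\|P\|^2+\|P'\|^2)\qquad\text{for all }P,P'.
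\end{equation}
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence with $p\to\infty$ and $C_\eta\to\infty$. Since $D$ has rank at most two, $\|\Sh(Y)\|\le\|Y\|$ and $\Tr\Omega(Y)\le1$, we have
\[
\dev(V,V')\le C(1+\|V\|^2+\|V'\|^2).
\]
Also $\|W\|\to\sigma_+\le\sqrt2$ in probability, and $\|W'\|\le3$ with probability tending to one. Thus perturbations that violate \eqref{eq:one} must tend to zero in norm. It suffices to show that $\dev(W+P,W'+P')\to0$ in probability for any random $P,P'$ with $\|P\|+\|P'\|\to0$.

Pass to a subsequence along which $\alpha,\beta,d$ converge. After adjusting $P$, we may take $d$ equal to its limit. The first two terms of \eqref{eq:dev} tend to zero. Write $\approx$ for equality up to a term that tends to zero in probability.

If $d^4\le\lim\alpha\beta$, then $\|Y\|\approx\sigma_+$ by Theorem~\ref{thm:bgn}. Hence $\|\Sh(Y)\|\approx0$ and $\Tr\Omega(Y)\approx0$. Moreover $\lambda_1\to1$, $\lambda_2\to0$ and $h^*W'x\approx0$. The claim follows.

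If $d^4>\lim\alpha\beta$, the top singular value of $hx^*+W$ is separated from the second, which is at most $\|W\|$. By the perturbation bounds of Weyl and Wedin \cite{Wed72}, we may set $P=P'=0$. Let $\hat h=h/d$, and let $u,v$ be the leading singular vectors of $Y$, with $\hat h^*u\ge0$. Theorem~\ref{thm:bgn} gives $\|Y\|\approx\sigma$, $\hat h^*u\approx\cL$ and $x^*v\approx\cR$.

The law of $Y$ is invariant under left multiplication by unitaries that fix $h$. So the component of $u$ orthogonal to $h$ has a uniformly distributed direction, and
\begin{equation}\label{eq:quad}
u^*\Gamma\hat h\approx\hat h^*\Gamma u\approx\cL\,\hat h^*\Gamma\hat h,\qquad
u^*\Gamma u\approx\cL^2\,\hat h^*\Gamma\hat h+(1-\cL^2)\Tr\Gamma/K .
\end{equation}
The same holds for $\Gamma'$. Expanding $D$ gives
\[
\Tr(D^*\Gamma'D)\approx(1-2\cL^2\cR^2+\cL^4\cR^2)\,h^*\Gamma'h+d^2\cL^2\cR^2(1-\cL^2)\Tr\Gamma'/K .
\]
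By \eqref{eq:ident}, the last term of \eqref{eq:dev} tends to zero.

By independence, $\Tr(D^*W'')\approx0$. Also $h^*\Gamma Wx\approx0$ and $Wv=\|Y\|u-h\,x^*v$. Using \eqref{eq:ident} and \eqref{eq:quad},
\begin{align*}
-\Tr(D^*W')&\approx d\,\cL\cR\,u^*\Gamma Wv
\approx(d^2+\beta)\cR^2\,u^*\Gamma u-d^2\cR^2\cL^2\,\hat h^*\Gamma\hat h\\
&\approx\beta\cR^2\,u^*\Gamma u+d^2\cR^2(1-\cL^2)\Tr\Gamma/K\approx\Tr(\Gamma\Omega(Y)).\qedhere
\end{align*}
\end{proof}

Next we treat all users together, uniformly in everything that the algorithm chooses adaptively. Let $\Phi_1,\dots,\Phi_n\in\CC^{SN\times(T+1)}$ be independent standard Gaussians. A \emph{configuration} consists of a set $\K$ of $s$ users and, for each $j$, a level $\tau_j\in[\gamma^{T/2},\sqrt\Lambda\,]$, unit vectors $\theta_j,\psi_j\in\CC^{T+1}$ and a sign $\varphi_j\in\{\pm1\}$. It determines $H$ and $q_j$ as in Algorithm~\ref{alg:amp}, as well as
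\begin{equation}\label{eq:config}
\begin{aligned}
W&=p^{-1/2}\sum_jq_j(\Phi_j\theta_j)^*,&\qquad \Gamma&=\sum_j(\psi_j^*\theta_j)\,q_jq_j^*,\\
W'&=p^{-1/2}\sum_jq_j(\Phi_j\psi_j)^*,&\Gamma'&=\sum_j\varphi_j\,q_jq_j^*.
\end{aligned}
\end{equation}
Let $W_i,W_i'$ be the $K\times N$ blocks of user $i$. Let $\dev_i$ be the function \eqref{eq:dev} with $h=H^{1/2}h_i$ and $x=x_i$.

\begin{lemma}[All users]\label{lem:all}
Let the configuration and the matrices $P_i$ depend arbitrarily on $(\Phi_j)$ and on other randomness. If $s^{-1}\sum_{i\in\I\cup\K}\|P_i\|^2$ is negligible, then so is
\[
\frac1s\sum_{i\in\I\cup\K}\dev_i(W_i+P_i,W_i').
\]
\end{lemma}

\begin{proof}
{\bf Part I: A fixed configuration.} Fix $\eta>0$. Since $\sum_jq_jq_j^*=I$, the columns of $W$ and of $W'$ have covariance $I/p$, and corresponding columns have cross-covariance $\Gamma/p$. So Lemma~\ref{lem:one} applies to each pair $(W_i,W_i')$.

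Let $\Phi^{(i)}$ collect the entries of all $\Phi_j$ that belong to user $i$. Let $\varrho_i$ be its Euclidean distance from the set of arrays for which \eqref{eq:one} holds. Both $W_i$ and $W_i'$ are $p^{-1/2}$-Lipschitz functions of $\Phi^{(i)}$. Hence, for all $P$ and $P'$,
\begin{equation}\label{eq:iso}
\dev_i(W_i+P,W_i'+P')\le\eta+4C_\eta\big(\varrho_i^2/p+\|P\|^2+\|P'\|^2\big).
\end{equation}
The $\varrho_i$ are independent, and Gaussian isoperimetry gives $\E e^{\varrho_i^2/2}\le2$. So for every $\eta'>0$,
\begin{equation}\label{eq:ld}
\PP\Big(\sum_{i\in\I\cup\K}\varrho_i^2>\eta'L\Big)\le4^se^{-\eta'L/2}.
\end{equation}

{\bf Part II: Covering argument.} Restrict each $\tau_j,\theta_j,\psi_j$ to a $1/s$-net. By \eqref{eq:limit}, this leaves at most $(Cs)^{Cn}S^s=e^{o(L)}$ configurations. By \eqref{eq:ld} and $sp\ge L/2$, the maximum of $(sp)^{-1}\sum_{i\in\I\cup\K}\varrho_i^2$ over these configurations is negligible.

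Round the given configuration to the net, and mark the rounded objects by a tilde. The matrices $H^{\pm1/2}$, $[q_1,\dots,q_n]$, $\Gamma$ and $\Gamma'$ change by $O(1/s)$ in norm. Each $\Phi^{(i)}$ consists of $T+1$ Gaussian matrices of size $n\times N$. Outside an event of probability $S(T+1)e^{-L}$, all of these have norm at most $C\sqrt L$. Then $W_i$ and $W_i'$ change by $O(s^{-1}\sqrt{L/p})=o(1)$, uniformly in $i$.

Given $V$, put $\tilde V=V+(H^{1/2}-\tilde H^{1/2})X_i$, so that $Y$ is unchanged. By uniform continuity of $\lambda_1$ and $\lambda_2$,
\[
\dev_i(V,V')\le\widetilde{\dev}_i(\tilde V,V')+o(1)\big(1+\|\tilde V\|^2+\|V'\|^2\big)\le2\,\widetilde{\dev}_i(\tilde V,V')+o(1).
\]
Now apply \eqref{eq:iso} to the rounded configuration. The quantity in the lemma is at most $4\eta$ plus a negligible variable, and $\eta$ was arbitrary.
\end{proof}

We first analyse Algorithm~\ref{alg:amp} in the \emph{block model}, in which its input is
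\begin{equation}\label{eq:blockmodel}
y_{[j]}=A_{[j]}X^*\hb_j .
\end{equation}
Put $\xi_j^t=s^{-1/2}(X-X^{(t)})^*\hb_j$. In this model the run depends on $A_{[j]}$ only through the products $A_{[j]}\xi_j^t$ and $A_{[j]}^*w_j^t$.

Apply Gram--Schmidt to $\xi_j^0,\dots,\xi_j^T$ and to $w_j^0,\dots,w_j^T$. When a vector lies in the span already constructed, add a new direction by a fixed rule. This produces matrices $R_j$ and $U_j$, respectively, each with $T+1$ orthonormal columns.

\begin{lemma}[Gaussian representation]\label{lem:rep}
In the block model there are standard Gaussian matrices $G_j\in\CC^{m\times(T+1)}$ and $\Phi_j\in\CC^{SN\times(T+1)}$, all independent of each other and of the dither, such that
\[
A_{[j]}R_j=G_j+U_j\Phi_j^*R_j-U_jZ_j,\qquad
A_{[j]}^*U_j=\Phi_j+R_jG_j^*U_j-R_jZ_j^* .
\]
Here $Z_1,\dots,Z_n$ are i.i.d.\ standard Gaussian matrices of size $(T+1)\times(T+1)$. They are not independent of $G_j$ and $\Phi_j$.
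\end{lemma}

\begin{proof}
Draw the $Z_j$ independently of the run. Drop the index $j$, and denote the columns of $R$ and $U$ by $r^t$ and $u^t$. Define the columns of $G$ and $\Phi$ by
\[
g^t=\Big(I-\sum_{k<t}u^ku^{k*}\Big)Ar^t+\sum_{k<t}Z_{kt}u^k,\qquad
\phi^t=\Big(I-\sum_{k\le t}r^kr^{k*}\Big)A^*u^t+\sum_{k\le t}\bar Z_{tk}r^k .
\]
Reveal $Ar^0,A^*u^0,Ar^1,\dots$ in this order, in all blocks at once. Each query vector is determined by the dither and the earlier answers. By induction, the compressions of the $A_{[j]}$ to the orthogonal complements of the earlier queries are conditionally independent standard Gaussians. Each entry of $Z$ is used only once. So every $g^t$ and $\phi^t$ is a standard Gaussian vector conditionally on all that precedes it.

For $k<t$ we have $u^{k*}Ar^t=\phi^{k*}r^t$ and $u^{k*}g^t=Z_{kt}$. For $k\ge t$ we have $u^{k*}Ar^t=u^{k*}g^t$ and $\phi^{k*}r^t=Z_{kt}$. Thus
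\[
U^*AR=U^*G+\Phi^*R-Z.
\]
The columns of $AR-G$ lie in the range of $U$, and those of $A^*U-\Phi$ lie in the range of $R$. Both identities follow.
\end{proof}

\subsection{State evolution}\label{s:se}

Let $H$ be the matrix of round $t$, and put $d_{i,t}=\|H^{1/2}h_i\|$. The predicted interference spectrum after this round is
\begin{equation}\label{eq:Pi}
\Pi_{j,t}=\frac1s\sum_{i\in\I}\Big[\lambda_1(d_{i,t})\,|\hb_j^*h_i|^2+\lambda_2(d_{i,t})\,\frac{\hb_j^*H^{-1}\hb_j}K\Big].
\end{equation}

\begin{lemma}\label{lem:se}
In the block model, the following quantities are negligible:
\[
\av_j\big|\tau_{j,t}^2-\|\xi_j^t\|^2-\gamma^t\big|\quad(0\le t\le T),\qquad
\av_j\big|\|\xi_j^{t+1}\|^2-\Pi_{j,t}\big|\quad(0\le t<T).
\]
\end{lemma}

\begin{proof}
Let $\theta_j^t=U_j^*w_j^t$, which is a unit vector. Define the error of the Onsager correction by
\[
\pi_j^t=m^{-1/2}\Phi_j^*\xi_j^t+\omega_j^{t-1}\theta_j^{t-1}.
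\]
We prove the lemma by induction on $t$, together with the statement that
\begin{equation}\label{eq:IH}
\av_j\|\pi_j^t\|\quad\text{and}\quad\av_j\big(\|\xi_j^t\|^2+\gamma^t-\Lambda\big)_+\quad\text{are negligible.}
\end{equation}

Let $\tilde G_j=[G_j,\zeta_j,\zeta_j']$ and $\chi_j=\|m^{-1}\tilde G_j^*\tilde G_j-I\|+m^{-1}\|Z_j\|^2$. Each of these two summands is independent over $j$ and exceeds $r$ with probability at most $Ce^{-cm\min\{r,r^2\}}$. By Chernoff's bound, its average exceeds $2\eta$ with probability at most $C^ne^{-c\eta^2mn}$ for $\eta\le1$. Since $n=o(L)$, the variable $\av_j\chi_j$ is negligible.

The vectors $\xi_j^0$ are deterministic, and $\|\xi_j^0\|\le\kappa$ by (A1). So the same argument applies to $\|\pi_j^0\|^2$. As $\kappa^2+1\le\Lambda$, \eqref{eq:IH} holds for $t=0$. Now assume it at time $t$.

\paragraph{Step 1: The matrix $Y$ is signal plus white noise.}
By Lemma~\ref{lem:rep},
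\begin{align}
z_j^t&=m^{-1/2}\big(G_jR_j^*\xi_j^t+\zeta_j^t\big)+U_j\big(\pi_j^t-m^{-1/2}Z_jR_j^*\xi_j^t\big),\label{eq:z}\\
m^{-1/2}A_{[j]}^*w_j^t&=m^{-1/2}\Phi_j\theta_j^t+\xi_j^t/\tau_j+\rho_j,\label{eq:Aw}
\end{align}
where $\rho_j=m^{-1/2}R_j(G_j^*w_j^t-Z_j^*\theta_j^t)-\xi_j^t/\tau_j$.

For small $\eta>0$, call block $j$ good if $\chi_j\le\eta$, $\|\pi_j^t\|\le\eta$ and $\|\xi_j^t\|^2+\gamma^t\le\Lambda+\eta$. On a good block, \eqref{eq:z} gives
\[
\|z_j^t\|^2=\|\xi_j^t\|^2+\gamma^t+O(\sqrt\eta),\qquad m^{-1/2}G_j^*z_j^t=R_j^*\xi_j^t+O(\sqrt\eta).
\]
Hence $\tau_j=\|z_j^t\|+O(\sqrt\eta)$ and $\|\rho_j\|=O(\sqrt\eta)$ there. The fraction of blocks that are not good is negligible, by Markov's inequality. Since $\|w_j^t\|=1$, every block satisfies
\[
\|\rho_j\|^2+\big|\tau_j^2-\|\xi_j^t\|^2-\gamma^t\big|\le C\Big(1+\chi_j+\big(\|\xi_j^t\|^2+\gamma^t-\Lambda\big)_+\Big).
\]
As $\eta$ is arbitrary, the average of the left side is negligible. This proves the first claim at time $t$.

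Insert \eqref{eq:Aw} in the definition of $Y$. We have $m/p=s/n$ and
\[
\sqrt{s/n}\,\sum_jq_j\xi_j^{t*}/\tau_j=H^{1/2}(X-X^{(t)}).
\]
With $W$ as in \eqref{eq:config} for $\theta_j=\theta_j^t$, we obtain
\[
Y=H^{1/2}X+W+P,\qquad P=\sqrt{s/n}\,\sum_jq_j\rho_j^* .
\]
Here $s^{-1}\|P\|_F^2\le\av_j\|\rho_j\|^2$ is negligible.

\paragraph{Step 2: Keeping only $s$ users is harmless.}
Let $t<T$. By Lemma~\ref{lem:all} and the first term of \eqref{eq:dev}, the quantity
\[
\frac1s\sum_{i\in\K\setminus\I}(\|Y_i\|-\sigma_+)_+^2
\]
is negligible. The corresponding sum over $\I\setminus\K$ is no larger, because $|\I\setminus\K|\le|\K\setminus\I|$ and $\K$ contains the largest norms.

For $i\in\I\setminus\K$, rescale $Y_i$ to have norm $\min\{\|Y_i\|,\sigma_+\}$, and absorb the change into $P_i$. The hypothesis of Lemma~\ref{lem:all} still holds. Now $\Sh(Y_i)=0$ and $\Omega(Y_i)=0$ for these users, in agreement with the algorithm.

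Thus $D=H^{1/2}(X-X^{(t+1)})$ has blocks $D_i=H^{1/2}X_i-\Sh(Y_i)$ for $i\in\I\cup\K$, and its other blocks vanish. Moreover,
\begin{equation}\label{eq:xinew}
\xi_j^{t+1}=\sqrt{n/s}\;\tau_jD^*q_j .
\end{equation}

\paragraph{Step 3: The next round.}
Complete the configuration by letting $\psi_j$ be the direction of $\pi_j^{t+1}$ and $\varphi_j$ the sign of $\|\xi_j^{t+1}\|^2-\Pi_{j,t}$. By \eqref{eq:xinew} and the definition of $\omega_j^t$,
\[
\pi_j^{t+1}=\frac ns\,\tau_j\Big(p^{-1/2}\Phi_j^*D^*q_j+\theta_j^t\sum_{i\in\I\cup\K}q_j^*\Omega(Y_i)q_j\Big).
\]
This gives the first of the two exact identities
\begin{align*}
\av_j\frac{\|\pi_j^{t+1}\|}{\tau_j}&=\frac1s\sum_{i\in\I\cup\K}\Big[\Tr(D_i^*W_i')+\Tr(\Gamma\Omega(Y_i))\Big],\\
\av_j\frac{\big|\|\xi_j^{t+1}\|^2-\Pi_{j,t}\big|}{\tau_j^2}&=\frac1s\sum_{i\in\I\cup\K}\Big[\Tr(D_i^*\Gamma'D_i)-\lambda_1h_i^*H^{1/2}\Gamma'H^{1/2}h_i-\lambda_2\frac{\Tr\Gamma'}K\Big].
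\end{align*}
The second follows from \eqref{eq:Pi} and \eqref{eq:xinew}, with $\lambda_1,\lambda_2$ evaluated at $d_{i,t}$. Both right sides are negligible by Lemma~\ref{lem:all}. Since $\tau_j\le\sqrt\Lambda$, this proves the second claim and the first half of \eqref{eq:IH} at time $t+1$.

Finally, by (A1) and Lemmas~\ref{lem:block} and~\ref{lem:algebra},
\[
\Pi_{j,t}+\gamma^{t+1}\le\kappa^2+\alpha\|H^{-1}\|+1\le\kappa^2+(1-5\gamma)\Lambda+1\le\Lambda .
\]
Together with the second claim, this gives the other half of \eqref{eq:IH}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:amp}}\label{s:decay}

Parts I and II take place in the block model. Each inequality there holds outside an event of probability $e^{-cL}$, where $c$ may depend on $T$. By Lemma~\ref{lem:se}, $\av_j|\tau_{j,t+1}^2-\Pi_{j,t}-\gamma^{t+1}|$ is negligible for $t<T$.

\paragraph{Part I: Every user emerges from the interference.}
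By \eqref{eq:Pi}, the definition of $H$, and \eqref{eq:risk},
\[
\av_j\frac{\Pi_{j,t}}{\tau_{j,t}^2}=\frac1s\sum_{i\in\I}\big[d_{i,t}^2\lambda_1(d_{i,t})+\lambda_2(d_{i,t})\big]\le\alpha+\beta\le1-6\gamma .
\]
Since $\gamma^{t+1}\le\gamma\tau_{j,t}^2$, it follows that
\begin{equation}\label{eq:ratio}
\av_j\,\tau_{j,t+1}^2/\tau_{j,t}^2\le1-4\gamma .
\end{equation}

For $i\in\I$ let $J_i=\{j:|\hb_j^*h_i|\ge1/2\}$. If $j\notin J_i$, every frequency $l$ of block $j$ has $|f_{il}|<1$ or $|f_{il}-\hb_j^*h_i|>1/2$. So (A3) and Lemma~\ref{lem:block} give $|J_i|\ge(1-2\gamma)n$.

By \eqref{eq:ratio} and the inequality of arithmetic and geometric means, the geometric mean of $\tau_{j,t+1}^2/\tau_{j,t}^2$ over $J_i$ is at most $(1-4\gamma)/(1-2\gamma)\le1-2\gamma$. Geometric means multiply, so that of $\tau_{j,t}^2$ over $J_i$ is at most $\Lambda(1-2\gamma)^t$. A second use of the same inequality yields
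\[
d_{i,t}^2=\av_j\frac{|\hb_j^*h_i|^2}{\tau_{j,t}^2}\ge\frac{1}{5\Lambda(1-2\gamma)^t}.
\]
By \eqref{eq:risk}, we conclude that $\lambda_1(d_{i,t})\le5\Lambda(1-2\gamma)^t$ for all $i\in\I$.

\paragraph{Part II: The total interference decays.}
The matrix
\[
\av_j\begin{pmatrix}\hb_j/\tau_j\\ \tau_j\hb_j\end{pmatrix}\begin{pmatrix}\hb_j/\tau_j\\ \tau_j\hb_j\end{pmatrix}^*
=\begin{pmatrix}H&M\\M&\av_j\tau_j^2\hb_j\hb_j^*\end{pmatrix}
\]
is positive semidefinite. Taking the trace of its Schur complement gives $\Tr(M^2H^{-1})\le KE_t$, where $E_t=\av_j\tau_{j,t}^2$. Since $M=I+o(1)$,
\[
\av_j\hb_j^*H^{-1}\hb_j/K=\Tr(MH^{-1})/K\le(1+o(1))E_t .
\]
Now average \eqref{eq:Pi} over $j$, and use Part I, (A1) and $\lambda_2\le\alpha$. This gives
\[
E_{t+1}\le(1-5\gamma)E_t+6\kappa^2\Lambda(1-2\gamma)^t .
\]
Since $E_0\le\Lambda$, induction yields $E_t\le2\Lambda^2(1-2\gamma)^t$. By Lemmas~\ref{lem:block} and~\ref{lem:se},
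\[
s^{-1}\|X^{(T)}-X\|_F^2\le2\av_j\|\xi_j^T\|^2\le2E_T\le4\Lambda^2(1-2\gamma)^T .
\]
We choose $T$ as the least integer for which the right side is at most $\delta^6$. This proves the proposition in the block model.

\paragraph{Part III: Removing the block approximation.}
The true input differs from \eqref{eq:blockmodel} by the vector $\tilde e$ with entries
\[
\tilde e_l=a_l^*X^*(b_l-\hb_j)+\bar e_l .
\]
The first summands are independent Gaussians. Their variances are at most $4\kappa^2s$ by (A1), and they add up to $O(L)$ by Lemma~\ref{lem:block}. By Gaussian concentration and \eqref{eq:limit}, $\|\tilde e\|^2/(sL)$ is negligible.

Algorithm~\ref{alg:amp} uses $y_{[j]}$ and $\zeta_j$ only through the sum $y_{[j]}+(s\gamma^T)^{1/2}\zeta_j$. Condition on the $a_l$ and the $\zeta_j'$. In both models these sums are then Gaussian with covariance $s\gamma^TI$, and their means differ by $\tilde e$. The likelihood ratio therefore has second moment $\exp(2\|\tilde e\|^2/(s\gamma^T))$.

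Let $\mathcal F$ be the event that $\|X^{(T)}-X\|_F^2>\delta^6s$. By Cauchy--Schwarz, for every $\eta>0$,
\[
\PP_{\rm true}(\mathcal F)\le\PP(\|\tilde e\|^2>\eta sL)+e^{\eta L/\gamma^T}\,\PP_{\rm block}(\mathcal F)^{1/2}.
\]
We know that $\PP_{\rm block}(\mathcal F)\le e^{-cL}$. Taking $\eta=c\gamma^T/4$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:init}}

In this proof $C$ does not depend on $\delta$ or $T$, and $C_0$ is large in terms of $\delta$. Condition on a run of Algorithm~\ref{alg:amp} with $\|X^{(T)}-X\|_F^2\le\delta^6s$. The vectors $a_l$ with $l\in\R$ are independent of this run.

Fix a user $i$, and write $a_{il}=g_lx_i+a_l^\perp$ with $g_l=x_i^*a_{il}$. Then $r_{il}=f_{il}g_l+\iota_l$, where $g_l$, $a_l^\perp$ and $\iota_l$ are independent and
\[
\E|\iota_l|^2\le\|(X-X^{(T)})^*b_l\|^2+|e_l|^2 .
\]
With $\upsilon_l=\clip(r_{il})\bar g_l$, and with $\av_l$ denoting the average over $\R$,
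\begin{equation}\label{eq:three}
\hat Y_i=\av_l\clip(r_{il})\,b_la_l^{\perp*}+\av_l(\upsilon_l-\E\upsilon_l)\,b_lx_i^*+\av_l(\E\upsilon_l)\,b_lx_i^* .
\end{equation}

Given the $r_{il}$, the first term has independent Gaussian columns in an orthonormal basis of $x_i^\perp$. By Lemma~\ref{lem:block}, their covariance is at most $C\delta^2(s/L)I$. As $K+N\le L/s$, this term has norm at most $C\delta$ with probability at least $1-e^{-L/s}$.

The $\upsilon_l$ are independent and have subgaussian norm at most $C\delta\sqrt s$. So the inner product of $\av_l(\upsilon_l-\E\upsilon_l)b_l$ with a unit vector has subgaussian norm at most $C\delta\sqrt{s/L}$. A $1/2$-net of the unit sphere of $\CC^K$ shows that the second term also has norm at most $C\delta$ with probability at least $1-e^{-L/s}$.

For the third term, note that $\phi(z)=z-\clip(z)$ is $1$-Lipschitz and vanishes for $|z|\le\delta\sqrt s$. Put $Q_l=\PP(|f_{il}g_l|+|\iota_l|>\delta\sqrt s)$. Since $\E[\phi(\iota_l)\bar g_l]=0$ and $\E|g_l|^4=2$,
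\[
|f_{il}-\E\upsilon_l|=\big|\E\big[(\phi(f_{il}g_l+\iota_l)-\phi(\iota_l))\bar g_l\big]\big|\le|f_{il}|\sqrt{2Q_l}.
\]
By Markov's inequality, $\av_lQ_l\le C(\kappa^2+\delta^6s+|e|_2^2)/(\delta^2s)\le C\delta^4$. Lemma~\ref{lem:block}, Cauchy--Schwarz and (A2) now give
\[
\big\|\av_l(f_{il}-\E\upsilon_l)b_l\big\|^2\le C\av_l|f_{il}|^2Q_l\le C\,(\av_lQ_l)^{1/2}\le C\delta^2 .
\]
Also $\|\av_lf_{il}b_l-h_i\|\le Cs^{-1/2}\le\delta$. So the third term of \eqref{eq:three} is within $C\delta$ of $X_i$.

A union bound gives $\max_i\|\hat Y_i-X_i\|\le C\delta$, outside an event of probability
\[
e^{-c_1L}+2Se^{-L/s}\le e^{-L/(2s)}.
\]
Active users have $\|X_i\|\ge0.9$, so $\hat\I=\I$ when $\delta$ is small.

For $i\in\I$ we have $\|u_i^{(0)}-h_i'\|=\|(\hat Y_i-X_i)v_i^{(0)}\|\le C\delta$. The second singular value of $\hat Y_i$ is at most $C\delta$, so
\[
\|h_i\|\sqrt{1-|\vartheta_i|^2}=\big\|X_i\big(I-v_i^{(0)}v_i^{(0)*}\big)\big\|\le2C\delta .
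\]
Hence $\|x_i'-v_i^{(0)}\|=\sqrt{1-|\vartheta_i|^2}/|\vartheta_i|=O(\delta)$. Both distances are at most $\sqrt\delta$ when $\delta$ is small, which means that $(h',x')\in\N$.\qed

\appendix
\section{Appendix}

\subsection*{Concentration inequalities}

We use the following standard facts \cite{Led01,Ver18}.
\begin{itemize}
\item If $g$ is a standard Gaussian vector and $\phi$ is real and $1$-Lipschitz, then $\PP(\phi(g)>\E\phi(g)+r)\le e^{-r^2}$. If a set has Gaussian measure at least $1/2$, the distance from $g$ to it exceeds $r$ with probability at most $e^{-r^2}$.
\item Every subset of the unit ball of a $k$-dimensional complex normed space has an $\eta$-net with at most $(1+2/\eta)^{2k}$ points.
\item A standard Gaussian $m\times k$ matrix $G$ has $\|G\|\le C(\sqrt m+\sqrt k+r)$ with probability at least $1-e^{-r^2}$. Moreover, $\PP(\|m^{-1}G^*G-I\|>r)\le C^ke^{-cm\min\{r,r^2\}}$.
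\end{itemize}

\subsection*{Two theorems on random matrices}

\begin{theorem}[{\cite[Sections 2.3 and 3.1]{BGN12}}]\label{thm:bgn}
Let $p\to\infty$ with $K/p\to\alpha>0$ and $N/p\to\beta>0$, and let $\sqrt p\,W$ be a standard Gaussian $K\times N$ matrix. Let $Y=d\hat hx^*+W$, with $d\ge0$ fixed and with deterministic unit vectors $\hat h,x$. The following limits hold in probability. If $d^4\le\alpha\beta$, then $\|Y\|\to\sigma_+$. Otherwise the leading singular vectors, normalized by $Yv=\|Y\|u$ and $\hat h^*u\ge0$, satisfy
\[
\|Y\|\to\sigma(d),\qquad\hat h^*u\to\cL(d),\qquad x^*v\to\cR(d).
\]
\end{theorem}

The agreement of the two phases is part (c) of the singular vector theorem in \cite[Section 2.3]{BGN12}.

\begin{theorem}[{\cite[Section 3]{BBvH23}}]\label{thm:bbvh}
Let $G$ be an $L\times k$ matrix, $k\le L$, with centered jointly Gaussian entries. Let $\mathsf v^2$ be the norm of the covariance matrix of its entries, and let $\mathsf w^2=\max\{\|\E G^*G\|,\|\E GG^*\|\}$. With probability at least $1-e^{-t^2}$,
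\[
\sigma_{\min}(G)\ge\lambda_{\min}(\E G^*G)^{1/2}-\|\E GG^*\|^{1/2}-C\sqrt{\mathsf v\mathsf w}\,\log^{3/4}(L+k)-C\mathsf vt ,
\]
where $C$ is an absolute constant.
\end{theorem}

\end{document}
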